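\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Co}{\mathbf{Co}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\CC}{\mathbf{SUB}(\mathcal{LO})}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{R}}
\newcommand{\es}{\varnothing}
\newcommand{\one}{\mathbf{1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid #2\}}
\newcommand{\Pt}{\textup{(Pt)}}
\newcommand{\Ln}{\textup{(Ln)}}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{known}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
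\newtheorem{notation}[lemma]{Notation}
\newtheorem{problem}{Problem}

\begin{document}

\title[Convex sets in dimension at least two]
{Sublattices of lattices of convex sets.\\
The case of dimension at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 06B25, 08C15, 52A10.
Secondary: 03D35, 03D55, 06B20}
\keywords{Lattice, convex set, polytope, quasi-identity, quasivariety,
word problem, analytic set}

\begin{abstract}
The convex subsets of $\FF^n$, for a totally ordered division ring $\FF$,
form a lattice $\Co(\FF^n)$. By work of Semenova and Wehrung, the
quasivariety generated by $\Co(\FF^1)$ is a finitely based, locally finite
variety, independent of $\FF$. For every $n\geq2$, we establish the
following:
\begin{itemize}
\item[(1)] The quasi-identities of $\Co(\RR^n)$ form a $\Pi^1_1$-complete
set, and so do those of the lattice of compact convex subsets of $\RR^n$.
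Those of the lattice of polytopes form a $\Pi^0_1$-complete set. None of
the three corresponding quasivarieties is a variety.

\item[(2)] The subsets of $[0,1]^m$ that are existentially definable from
a projective frame, in either of the first two lattices, are exactly the
$\Sigma^1_1$ sets.

\item[(3)] There is a quasi-identity that holds in $\Co(\FF^n)$ if and
only if $\FF=\QQ$. This settles a problem of Wehrung and Semenova.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $\FF$ be a totally ordered division ring. The convex subsets of
$\FF^n$ form a lattice $\Co(\FF^n)$, in which the meet is the intersection
and the join is the convex hull of the union. If $\FF$ is a field, then the
\emph{polytopes}, that is, the convex hulls of finite sets, form a
sublattice $\PP(\FF^n)$. The compact convex sets form a sublattice
$\KK(\RR^n)$ of $\Co(\RR^n)$. The empty set belongs to all these lattices.

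The work of K.\,V. Adaricheva, V.\,A. Gorbunov, and V.\,I. Tumanov
\cite{AGT} led to a systematic study of the sublattices of lattices of
convex sets. Dimension one is covered by the following result of
M. Semenova and F. Wehrung \cite[Sections~8 and~9]{SeWe3}.

\begin{known}
The sublattices of products of lattices of convex subsets of chains form a
finitely based, locally finite variety $\CC$. It is generated, as a
quasivariety, by the lattices of convex subsets of finite chains.
\end{known}

Thus each of $\Co(\FF^1)$, $\PP(\RR^1)$, and $\KK(\RR^1)$ generates the
quasivariety $\CC$, whose quasi-identities are decidable. Infinite
dimension is treated by F. Wehrung and M. Semenova in \cite{WeSe}.

\begin{known}
Every lattice embeds into the lattice of convex subsets of some vector
space over $\FF$.
\end{known}

So the quasi-identities are, once more, decidable and independent of $\FF$.
Problem~5 of \cite{WeSe} asks whether $\Co(\QQ^n)$ and $\Co(\FF^n)$ have
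the same universal theory, for finite~$n$.

Here we show that all these features disappear in the intermediate
dimensions, beginning with the plane. Our results, valid for every
$n\geq2$, are as follows:
\begin{itemize}
\item[(1)] The quasi-identities of $\Co(\RR^n)$, and those of $\KK(\RR^n)$,
form $\Pi^1_1$-complete sets. Those of $\PP(\RR^n)$ form a
$\Pi^0_1$-complete set. Every sublattice of $\Co(\RR^n)$ that contains the
rational polytopes has undecidable quasi-identities
(Theorem~\ref{T:Complexity}).

\item[(2)] A subset of $[0,1]^m$ is existentially definable from a
projective frame, in $\Co(\RR^n)$ or in $\KK(\RR^n)$, if and only if it is
$\Sigma^1_1$ (Theorem~\ref{T:Dioph}).

\item[(3)] One quasi-identity of $\Co(\FF^n)$ expresses that $\FF=\QQ$, and
another one that $\FF$ is Archimedean (Theorem~\ref{T:Scalars}). Hence the
answer to \cite[Problem~5]{WeSe} is negative for \emph{every}
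$\FF\neq\QQ$.

\item[(4)] The quasivarieties generated by $\Co(\RR^n)$, $\KK(\RR^n)$, and
$\PP(\RR^n)$ are not recursively axiomatizable, and they are not varieties
(Corollaries~\ref{C:NoAx} and~\ref{C:NotVar}).
\end{itemize}

The \emph{identities} of these lattices were investigated by A.\,P. Huhn
\cite{Huhn} and G.\,M. Bergman \cite{Berg}. Undecidability was known for
the \emph{full first-order theory}: M. Tressl \cite{Tres}, answering a
question of A. Grzegorczyk, interprets arithmetic in lattices of convex
subsets of $\RR^n$, for $n\geq2$. By contrast, the closest
\emph{existential} problems were known to be solvable. This is the case for
topological constraints on plane convex regions, see E. Davis, N.\,M. Gotts,
and A.\,G. Cohn \cite{DGC}, and for the realizability of a Venn diagram by
compact convex subsets of the plane, see B. Bukh and R.\,A. Jeffs
\cite{BuJe}. Joins do not occur in those problems. Meets do not occur in the
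systems of inclusions solved effectively by S. Basu, H. Amini Khorasgani,
H.\,K. Maji, and H.\,H. Nguyen \cite{BKMN}. We also mention that
C. Folkerts \cite{Folk} stores instances of Post's problem in the edges of
plane convex sets, in order to prove an undecidability result on mixed
volumes. His constraints are metric ones.

Everything rests on the Propagation Lemma (Lemma~\ref{L:Prop}). We deal
with two kinds of information about an unknown convex set: that it contains
a given point, and that it lies in a given half-plane. The lemma says that
lattice inequalities can spread such information from a finite
configuration to all rational points and lines, and can do linear algebra
on the way. This yields one step of a computation. We then place the
successive steps along a convex curve, so that finitely many convex sets
can hold all of them at once.

For the classes $\Pi^0_1$, $\Sigma^1_1$, and $\Pi^1_1$, which are always
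lightface, see H. Rogers \cite{Roge}. Completeness refers to many-one
reductions.

\section{Basic concepts}\label{S:Basic}

From now on, $n\geq2$ is a fixed integer and $\FF$ is a totally ordered
\emph{field}. A sublattice of $\Co(\FF^n)$ is \emph{rich}, if it contains
$\PP(\FF^n)$. We identify a point with its singleton. Formulas are in the
language $(\vee,\wedge)$, without constants.

Both operations of $\Co(\FF^n)$ commute with directed unions. Hence, for
every lattice term $s$ and every tuple $\vec x$ of convex sets,
\begin{equation}\label{Eq:Cont}
s(\vec x)=\bigcup\setm{s(\vec y)}
{\vec y\leq\vec x\text{ is a tuple of polytopes}},
\end{equation}
and this union is directed. We use Carath\'eodory's Theorem in the
following form, whose usual proof is valid over $\FF$: if $X$ spans an
affine subspace of dimension at most $d$ and $p\in X$, then every point of
$\conv X$ lies in the convex hull of $p$ and at most $d$ other points
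of~$X$. The way it detects the empty set in the next proof is taken from
\cite[Section~2]{Berg}.

\begin{lemma}\label{L:Quasi}
From an existential sentence $\psi$ one can compute a quasi-identity
$\psi^*$ such that, for every $\FF$, a rich sublattice of $\Co(\FF^n)$
satisfies $\psi$ if and only if it fails $\psi^*$.
\end{lemma}

\begin{proof}
The sentence $\psi$ asserts that one of finitely many systems $\Sigma_k$,
in disjoint sets of variables, has a solution, each $\Sigma_k$ consisting of
conditions $s\leq s'$ and $s\nleq s'$. Introduce new variables $z$, $o_k$,
$y_0$, \dots, $y_n$, and put $o=\bigvee_ko_k$. Replace each condition
$s\nleq s'$ of $\Sigma_k$ by
\begin{equation}\label{Eq:Neg}
p\leq s,\qquad p\wedge s'\leq z,\qquad o_k\leq p\vee q,\qquad
o_k\wedge q\leq z,
\end{equation}
with new variables $p$ and $q$. The premises of $\psi^*$ are all the
inequalities of all the modified systems, together with
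\[
o\leq\bigvee_jy_j,\qquad z\leq y_i,\qquad
o\wedge\bigvee_{j\neq i}y_j\leq z\qquad(0\leq i\leq n).
\]
Its conclusion is $o\leq z$.

Suppose that the premises hold and $o\nleq z$. If $z\neq\es$, then
Carath\'eodory's Theorem, applied with a point of $z$, puts every point of
$o$ in some $\bigvee_{j\neq i}y_j$, whence $o\leq z$. So $z=\es$, and
$o_k\neq\es$ for some $k$. For this $k$, \eqref{Eq:Neg} implies that
$p\neq\es$, thus that $s\nleq s'$. Hence $\Sigma_k$ is solved.

Conversely, let $\Sigma_k$ be solved. Take for the $y_i$ the vertices of a
simplex and for $o_k$ its barycenter. Give the value $\es$ to $z$ and to
all variables attached to the other systems. In \eqref{Eq:Neg}, let $p$ be
a point of $s\setminus s'$, and let $q=2o_k-p$ if $p\neq o_k$, and $q=\es$
otherwise. These values refute $\psi^*$.
\end{proof}

\begin{lemma}\label{L:Ext}
Let $\FF$ be an ordered subfield of a totally ordered division ring $\DD$.
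Then $X\mapsto\conv_{\DD}X$ is a lattice embedding of $\Co(\FF^n)$ into
$\Co(\DD^n)$.
\end{lemma}

\begin{proof}
Joins are preserved. We show that every point $p$ of
$\conv_{\DD}X\cap\conv_{\DD}Y$ lies in $\conv_{\DD}(X\cap Y)$; the case
where $Y$ is a singleton then gives injectivity. Write
$p=\sum\lambda_ix_i=\sum\mu_jy_j$, as convex combinations of points of $X$
and of $Y$. Then $\zeta=(\lambda,\mu)$ is a nonnegative solution of the
linear system $\sum\lambda_i=\sum\mu_j=1$,
$\sum\lambda_ix_i=\sum\mu_jy_j$, whose coefficients are in $\FF$. It is
enough to see that every such $\zeta$ is a convex combination of
nonnegative solutions in $\FF$. We use induction on the support of $\zeta$.
Suppose that the homogeneous system has a nonzero solution $\eta$ in $\FF$,
with support contained in that of $\zeta$. Then $\eta$ has entries of both
signs, so $\zeta$ lies between two nonnegative solutions $\zeta+\alpha\eta$
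and $\zeta-\beta\eta$ with smaller supports. If there is no such $\eta$,
then, by Gaussian elimination, all entries of $\zeta$ are in $\FF$.
\end{proof}

\section{Singletons and frames}\label{S:Frames}

The usual definition of an atom is universal. We need an existential one.
The next lemma is similar in spirit to the sunflower theorem of
R.\,A. Jeffs \cite{Jeff}.

\begin{lemma}\label{L:Line}
Let $\FF$ be Archimedean, and let $x$, $c$, $a_1$, \dots,
$a_n\in\Co(\FF^n)$ satisfy
\begin{equation}\label{Eq:Line}
c\leq\bigvee_ja_j,\qquad
(x\vee c)\wedge\Bigl(x\vee\bigvee_{j\neq i}a_j\Bigr)=x
\qquad(1\leq i\leq n).
\end{equation}
If $p\in x$, $q\in c$, and $[p,q)\not\subseteq x$, then $x$ is contained in
the line through $p$ and $q$.
\end{lemma}

\begin{proof}
Since $q\notin x$, the point $q$ belongs to none of the sets
$x\vee\bigvee_{j\neq i}a_j$. Thus $q=\sum_j\beta_jb_j$ with $b_j\in a_j$,
$\sum_j\beta_j=1$, and $\beta_j>0$ for all $j$. Moreover, by
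Carath\'eodory's Theorem, $p$, $b_1$, \dots, $b_n$ are affinely independent.
Take $p$ as the origin, and put
\[
\rho(\xi)=\frac{\sum_j\beta_j\xi_jb_j}{1+\sum_j\beta_j\xi_j},
\]
for those $\xi\in\FF^n$ that make the denominator positive. The range of
$\rho$ is the open half-space that contains $p$ and is bounded by the
hyperplane through the $b_j$. Put $\one=(1,\dots,1)$. The points
$\rho(s\one)$, for $s\geq0$, fill $[p,q)$. We claim that
\begin{equation}\label{Eq:Push}
\rho(\eta),\rho(\eta')\in x\text{ and }s=\max_j(\eta'_j-\eta_j)\geq0
\quad\text{imply}\quad\rho(\eta+s\one)\in x.
\end{equation}
Indeed, $\rho(\eta+s\one)$ is a convex combination of $\rho(\eta)$ and $q$.
The vector $\eta+s\one-\eta'$ is nonnegative and vanishes at some index
$i$, so $\rho(\eta+s\one)$ is also a convex combination of $\rho(\eta')$
and the $b_j$ with $j\neq i$. Now \eqref{Eq:Line} applies.

If the conclusion of the lemma fails, then $x$ contains a point $\rho(\xi)$
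with $m=\min_j\xi_j<M=\max_j\xi_j$. Let $s\geq0$ with $\rho(s\one)\in x$,
and put $s'=\max\set{s-m,0}$. By \eqref{Eq:Push}, the set $x$ contains
$\rho(\xi+s'\one)$, and then $\rho((s'+M)\one)$. Since $s'+M\geq s+(M-m)$
and $\FF$ is Archimedean, $x$ contains $\rho(s\one)$ for arbitrarily large
$s$. Hence $[p,q)\subseteq x$, a contradiction.
\end{proof}

\begin{definition}\label{D:Express}
An existential formula \emph{expresses} a property of tuples of convex
sets, if in every rich sublattice of every $\Co(\FF^n)$ it holds at all
tuples with that property, and at no others in case $\FF$ is Archimedean.
\end{definition}

\begin{corollary}\label{C:Point}
Some existential formula expresses that $x$ is a singleton.
\end{corollary}

\begin{proof}
The formula states that there are $a_1$, \dots, $a_n$ and $c_k$, $d_k$, for
$k<3$, such that \eqref{Eq:Line} holds for each $c=c_k$, and
\[
d_k\leq x\vee c_k,\qquad d_k\nleq(d_k\wedge x)\vee(d_k\wedge c_k),\qquad
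(x\vee c_k)\wedge(x\vee c_l)=x\quad(k\neq l).
\]
If $x$ is a point, complete it to a simplex with vertices $x$, $a_1$,
\dots, $a_n$. Let the $c_k$ be distinct relatively interior points of the
facet opposite to $x$, and let $d_k$ be the midpoint of $x$ and $c_k$.

Conversely, let the formula hold, with $\FF$ Archimedean. Since
$d_k\not\subseteq x\cup c_k$, there are $p_k\in x$ and $q_k\in c_k$ with
$[p_k,q_k)\not\subseteq x$. If $x$ has two points, then, by
Lemma~\ref{L:Line}, it spans a line, and this line contains $q_0$, $q_1$,
$q_2$. Two of these points lie on the same side of $x$. So there are
$k\neq l$ with $q_k\in(x\vee c_k)\wedge(x\vee c_l)=x$, a contradiction.
\end{proof}

A \emph{frame} is a quadruple $e=(e_0,e_1,e_2,e_3)$ of points such that
$e_3$ belongs to $\Delta=e_0\vee e_1\vee e_2$ but to no $e_i\vee e_j$ with
$i,j<3$. Then $\Delta$ is a triangle, and $e_3=\sum_{i<3}\alpha_ie_i$ with
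positive $\alpha_i$ of sum $1$. For $x$, $y\geq0$ in $\FF$, we put
\[
\pi_e(x,y)=\frac{\alpha_0e_0+x\alpha_1e_1+y\alpha_2e_2}
{\alpha_0+x\alpha_1+y\alpha_2}.
\]
This is the point with homogeneous coordinates $(1:x:y)$ with respect to
$e$. The map $\pi_e$ is a bijection from the quadrant onto
$\Delta\setminus[e_1,e_2]$, and it sends segments onto segments. The next
lemma is a piece of von Staudt's coordinatization.

\begin{lemma}\label{L:Staudt}
Let $u$ and $v$ be affine functions of $t=(t_1,\dots,t_r)$, with rational
coefficients, nonnegative on $[0,1]^r$. One can compute an existential
formula expressing the following property of $(e,x_1,\dots,x_r,p)$: $e$ is
a frame, and there is $t\in[0,1]^r$ with $x_k=\pi_e(t_k,0)$ for all $k$ and
$p=\pi_e(u(t),v(t))$.
\end{lemma}

\begin{proof}
By Corollary~\ref{C:Point}, we may quantify existentially over points. For
points, being a frame, belonging to $\Delta\setminus[e_1,e_2]$, and being
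collinear are quantifier-free conditions. Let $d$ be the point of
$[e_1,e_2]$ collinear with $e_0$ and $e_3$. The points $\pi_e(x,y)$ and
$\pi_e(x',y')$ are collinear with $e_2$, with $e_1$, or with $d$ if and
only if $x=x'$, $y=y'$, or $y-x=y'-x'$, respectively. Also,
$e_0=\pi_e(0,0)$ and $e_3=\pi_e(1,1)$. Represent a scalar $x\geq0$ by
$\pi_e(x,0)$. We can thus pass between a point and its two coordinates, and
name $0$ and $1$. We can also express $z=x+y$, by the collinearity of
$\pi_e(0,y)$, $\pi_e(x,z)$, and~$d$. After clearing denominators and
transposing negative terms, all the required conditions reduce to
additions of nonnegative scalars.
\end{proof}

\section{The rules \Pt\ and \Ln}\label{S:Rules}

Denote by $\UU(\FF)$ the complete sublattice of $\Co(\FF^2)$ consisting of
the convex sets $X$ such that $(x,y)\in X$ and $y\leq y'$ imply
$(x,y')\in X$.

We fix $r\geq1$, and we let $V$ be the $\QQ$-vector space of all affine
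functions of $t=(t_1,\dots,t_r)$ with rational coefficients. A
\emph{formal point} is a pair $(c,v)\in\QQ\times V$. A \emph{formal line}
is an equation $y=ux+v$ with $u$, $v\in V$; its \emph{slope} is $u$. Formal
points and lines are called \emph{objects}, and we usually drop the word
``formal''. An object is \emph{rational}, if it does not depend on $t$. Two
points with distinct abscissas lie on a unique line.

For $t\in\FF^r$, an object $o$ specializes to a point or a line $o(t)$ of
$\FF^2$. We denote by $o[t]$ the least element of $\UU(\FF)$ containing
$o(t)$; it is a vertical ray or a closed half-plane. The words
\emph{above} and \emph{below} are meant strictly. A comparison between
objects, or between slopes, is required to hold for all $t\in[0,1]^r$. It
suffices to test it at the vertices of the cube, so it does not depend
on~$\FF$.

\begin{definition}\label{D:Local}
We use two sorts of variables, \emph{point variables} and \emph{line
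variables}. A \emph{local system} is a finite set of inequalities of the
following forms:
\begin{itemize}
\item[(I)] $X\leq Y$, for a point variable $X$ and a line variable $Y$;
\item[(J)] $X\leq X_1\vee\dots\vee X_k$, for point variables $X$, $X_1$,
\dots, $X_k$;
\item[(M)] $Y_1\wedge Y_2\leq Y$, for line variables $Y$, $Y_1$, $Y_2$.
\end{itemize}
\end{definition}

Variables of both sorts range over all of $\UU(\FF)$, and we write a
variable and its value in the same way. With each object $o$ we associate a
variable $X_o$ of the same sort.

\begin{definition}\label{D:Force}
An element $X$ of $\UU(\FF)$ \emph{respects} the object $o$ at $t$, if
either $o$ is a point and $o[t]\subseteq X$, or $o$ is a line and
$X\subseteq o[t]$. A set $S$ of objects \emph{forces} an object $o'$, if
there is a local system $\Phi$ in the variables $X_o$ such that, for all
$\FF$ and all $t\in[0,1]^r$:
\begin{enumerate}
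\item the values $X_o=o[t]$ satisfy $\Phi$;
\item if $(X_o)_o$ satisfies $\Phi$ and $X_o$ respects $o$ at $t$ for all
$o\in S$, then $X_{o'}$ respects $o'$ at $t$.
\end{enumerate}
\end{definition}

By taking unions of systems, we see that forcing is transitive. It is also
invariant under the reflection $(x,y)\mapsto(-x,y)$ and under vertical
translation by any $w\in V$, because these maps induce, for each $t$,
automorphisms of $\UU(\FF)$.

\begin{lemma}[The rule \Pt]\label{L:Pt}
Let $m$, $\ell$, $m'$ be lines through a point $p$, with strictly
increasing slopes. Let $b$ and $q$ be points of $\ell$, with $q$ strictly
between $b$ and $p$. Let $h$ be a line such that $q$ is below $h$ while $b$
is on or above $h$. Then $\set{q,m,\ell,m',h}$ forces $p$, by means of the
system
\begin{equation}\label{Eq:Pt}
X_q\leq X_b\vee X_p,\qquad X_b\leq X_\ell,X_h,\qquad X_p\leq X_m,X_{m'}.
\end{equation}
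\end{lemma}

\begin{proof}
Condition (i) of Definition~\ref{D:Force} is clear. For (ii), observe that
$X_p$ is contained in the wedge $m[t]\cap m'[t]$, which lies in $\ell[t]$
and meets $\ell(t)$ only at $p(t)$. The set $X_b$ also lies in $\ell[t]$.
So the point $q(t)$ of $(X_b\vee X_p)\cap\ell(t)$ is in the convex hull of
$(X_b\cup X_p)\cap\ell(t)$. It is not in $X_b$, because
$X_b\subseteq h[t]$. Hence $X_p$ meets $\ell(t)$, that is, $p(t)\in X_p$.
\end{proof}

\begin{lemma}[The rule \Ln]\label{L:Ln}
Let $q'$, $q$, $q''$ be points of a line $\ell$, with strictly increasing
abscissas. Let $h$ and $m$ be lines through $q$, the slope of $h$ being
strictly between those of $m$ and $\ell$. Let $s$ be a point of $m$ below
$h$. Then $\set{q',q,q'',s,h}$ forces $\ell$, by means of the system
\begin{equation}\label{Eq:Ln}
X_m\wedge X_\ell\leq X_h,\qquad X_q,X_s\leq X_m,\qquad
X_{q'},X_{q''}\leq X_\ell.
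\end{equation}
\end{lemma}

\begin{proof}
Condition (i) holds because $m[t]\cap\ell[t]\subseteq h[t]$. For (ii),
suppose that $X_\ell$ has a point below $\ell(t)$. As $X_\ell$ also
contains $q'(t)$, $q''(t)$, and $q(t)+(0,1)$, the point $q(t)$ is interior
to $X_\ell$. So $X_\ell$ contains a point of the open segment from $q(t)$
to $s(t)$. This point belongs to $X_m$, thus to $X_h$, although it is below
$h(t)$, a contradiction.
\end{proof}

\section{The Propagation Lemma}\label{S:Prop}

\begin{notation}\label{No:Seed}
Let $S_0$ consist of the integer points $(i,j)$ with $|i|\leq1$ and
$|j|\leq6$, together with the lines $y=j$ for integers $|j|\leq6$. Let $S$
be the union of the vertical translates of $S_0$ by the functions
$\sum_k\varepsilon_kt_k$, where $\varepsilon_k\in\set{-1,0,1}$.
\end{notation}

\begin{lemma}[The Propagation Lemma]\label{L:Prop}
The finite set $S$ forces every object, by means of a local system that can
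be computed from the object.
\end{lemma}

\begin{proof}
All the steps below are effective. In the first three, ``forced'' means
``forced by $S_0$''.

\smallskip\noindent\textbf{Step 1.} \emph{The integer points of the strip
$|y|\leq6$ are forced, and so are all lines of slope $\pm1$ or $\pm2$
through an integer point.}

Suppose that the integer points of $[-k,k]\times[-6,6]$ are forced; this
holds for $k=1$. Let $q$ be an integer point of $[1-k,k-1]\times[-4,4]$.
The line through $q$ with slope $\sigma\in\set{\pm1,\pm2}$ is then forced
by \Ln: take $q'=q-(1,\sigma)$, $q''=q+(1,\sigma)$,
$s=q+(\sigma/|\sigma|,-1)$, and let $h$ be horizontal.

Now let $p=(k+1,j)$, with $j$ an integer and $|j|\leq6$. Put
$\varepsilon=1$ if $j\geq0$, and $\varepsilon=-1$ otherwise. The lines
through $p$ with slopes $\varepsilon$ and $2\varepsilon$ contain the points
$b=(k-1,j-2\varepsilon)$ and $(k-1,j-4\varepsilon)$, respectively, whose
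ordinates lie in $[-4,4]$. So these lines are forced, as are the horizontal
line through $p$ and the line $h$ of slope $2$ through $b$. By \Pt, with
$q=(k,j-\varepsilon)$, the point $p$ is forced. By symmetry, so is
$(-k-1,j)$. Step~1 follows by induction on $k$, since each of the lines in
question has an integer point of ordinate $0$ or $1$.

\smallskip\noindent\textbf{Step 2.} \emph{All integer points are forced.}

Let $p$ be an integer point outside the strip. Apply \Pt\ to the lines of
slopes $-1$, $1$, $2$ through $p$. Let $q$ be the point of ordinate $0$ on
the middle line, and $b=2q-p$. Let $h$ pass through $b$, with slope $2$ if
$b$ is to the left of $q$, and with slope $-1$ otherwise.

\smallskip\noindent\textbf{Step 3.} \emph{All rational objects are forced.}

We first simplify the rules. The resulting statements apply to arbitrary
objects, and to forcing by any set containing $S_0$. In \Ln, a suitable $s$
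can always be found among the integer points: take it very low, to the left
of $q$ if $h$ has larger slope than $\ell$, and to the right of $q$ if $h$
has smaller slope. Hence:
\begin{itemize}
\item[(Ln$'$)] A line is forced, if it contains three forced points, the
middle one of which lies on a forced line of strictly larger or strictly
smaller slope.
\end{itemize}
In particular, all rational lines through an integer point are forced. In
\Pt, we may therefore choose $b$ so that an integer $c$ lies strictly
between the abscissas of $b$ and $q$, and take for $h$ a sufficiently steep
rational line through $(c,0)$. Hence:
\begin{itemize}
\item[(Pt$'$)] A point is forced, if it lies on three forced lines with
strictly increasing slopes, the middle one of which contains another forced
point.
\end{itemize}
By joining a rational point to three suitable integer points, we see from
(Pt$'$) that it is forced. Then (Ln$'$) yields all rational lines.

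\smallskip\noindent\textbf{Step 4.} From now on, ``forced'' means ``forced
by $S$''. For $w\in V$, let $\OO_w$ be the set of all vertical translates
by $w$ of rational objects. \emph{If $u\in V$ and all members of
$\OO_{w-u}\cup\OO_w\cup\OO_{w+u}$ are forced, then so are all members of
$\OO_{w+\lambda u}$, for every $\lambda\in\QQ\setminus\set0$.}

Consider the lines
\begin{equation}\label{Eq:Shear}
y=w+u\cdot(x-c)+\sigma x+\kappa,\qquad\text{for }c,\sigma,\kappa\in\QQ.
\end{equation}
The points of such a line with abscissas $c-1$, $c$, $c+1$ belong to
$\OO_{w-u}$, $\OO_w$, $\OO_{w+u}$, respectively. The middle one lies on
lines of $\OO_w$ of every rational slope. So all the lines \eqref{Eq:Shear}
are forced, by (Ln$'$). Let $p$ be a point of $\OO_{w+\lambda u}$, and
write its abscissa as $c+\lambda$. For this $c$ and for every $\sigma$, one
of the lines \eqref{Eq:Shear} passes through $p$. Thus $p$ is forced, by
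(Pt$'$). Since $\sigma$ can be arbitrarily large, (Ln$'$) now applies to
every line of $\OO_{w+\lambda u}$. This completes Step~4.

\smallskip
By Step~3 and translation, all members of $\OO_w$ are forced when
$w=\sum_k\varepsilon_kt_k$ with $\varepsilon_k\in\set{-1,0,1}$. Step~4
allows us to replace $\varepsilon_1$, \dots, $\varepsilon_r$, one after the
other, by arbitrary rational numbers. So all points, and all lines of
rational slope, are forced. The remaining lines are obtained from (Ln$'$).
\end{proof}

\section{Branching}\label{S:Branch}

The \emph{neutral value} is $\es$ for a point variable, and $\FF^2$ for a
line variable.

\begin{lemma}\label{L:Branch}
Let $(T_a)_{a\in A}$ be a nonempty finite family of finite sets of objects.
One can compute a finite set $O\supseteq S$ of objects and a local system,
whose variables include the $X_o$ for $o\in S$ and variables $Y^a_o$ of the
sort of $o$ for $a\in A$ and $o\in T_a$, with the following properties for
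all $\FF$ and all $t\in[0,1]^r$:
\begin{enumerate}
\item If, in a solution, $X_o$ respects $o$ at $t$ for all $o\in S$, then
there is $a\in A$ such that $Y^a_o$ respects $o$ at $t$ for all
$o\in T_a$.

\item For each $a\in A$ there is a solution in which $X_o=o[t]$ for
$o\in S$, $Y^a_o=o[t]$ for $o\in T_a$, and all $Y^{a'}_o$ with $a'\neq a$
are neutral. In this solution, every variable is either neutral or equal to
$o[t]$, for some $o\in O$ of its own sort.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a rational horizontal line $h_0$ above all points of
$\bigcup_aT_a$, and then a rational point $s_0$ below $h_0$ and below all
lines of $\bigcup_aT_a$. We add $h_0$ and $s_0$ to each $T_a$. Let $m_0$
and $m_1$ be distinct rational lines through $s_0$. Our system has four
parts.

(a) The inequalities $X_{s_0}\leq\bigvee_aY^a_{s_0}$ and
$Y^a_{s_0}\leq X_{m_0},X_{m_1}$, for $a\in A$.

(b) For $a\in A$ and a line $\ell\in T_a$, pick points $q'$, $q$, $q''$ in
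this order on $\ell$, with $q$ to the right of $s=s_0$. Let $m$ be the line
through $s$ and $q$, and let $h$ be the line through $q$ whose slope is the
mean of those of $m$ and $\ell$. These data are as in \Ln. We include
\eqref{Eq:Ln}, with $X_s$, $X_\ell$, $X_m$ replaced by $Y^a_{s_0}$,
$Y^a_\ell$, and a new line variable $W^a_\ell$.

(c) For $a\in A$ and a point $p\in T_a$, pick a point $b$ of $h=h_0$ to the
right of $p$. Let $\ell$ be the line through $b$ and $p$, let $q$ be their
midpoint, and let $m$ and $m'$ be lines through $p$ with smaller and larger
slope than $\ell$. These data are as in \Pt. We include \eqref{Eq:Pt}, with
$X_h$, $X_p$, $X_b$ replaced by $Y^a_{h_0}$, $Y^a_p$, and a new point
variable $W^a_p$.

(d) For every $o$ such that $X_o$ occurs in (a)--(c), a system by means of
which $S$ forces $o$ (Lemma~\ref{L:Prop}).

Let $O$ consist of $S$ and of all objects used above. In the situation of
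(i), all the $X_o$ that occur in (a)--(c) respect their objects at $t$.
Since $s_0$ is an extreme point of $m_0[t]\cap m_1[t]$, it follows from (a)
that $s_0\in Y^a_{s_0}$ for some $a$. By (b) and Lemma~\ref{L:Ln},
$Y^a_\ell$ respects $\ell$ for every line $\ell\in T_a$, in particular for
$h_0$. By (c) and Lemma~\ref{L:Pt}, $Y^a_p$ respects $p$ for every point
$p\in T_a$.

For (ii), put $X_o=o[t]$ throughout, and give the variables $Y$ the
prescribed values. In the notation of (b) and (c), put $W^a_\ell=m[t]$ and
$W^a_p=b[t]$. For $a'\neq a$, put $W^{a'}_\ell=h[t]$ and $W^{a'}_p=q[t]$.
The inequalities attached to $a$ hold by Lemmas~\ref{L:Pt} and~\ref{L:Ln}.
Those attached to $a'$ hold because $q$ lies on $h$ in (b), and on $\ell$
in~(c).
\end{proof}

\section{Machines and the Separation Lemma}\label{S:Mach}

\begin{definition}\label{D:Mach}
A \emph{machine} with $r$ registers is a nonempty finite set $A$ of
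\emph{instructions}, some of which may be declared \emph{final}. Each
$a\in A$ carries an affine self-map $f_a$ of $r$-space, with rational
coefficients, and a \emph{weight} $\mu_a\in\set{\frac12,1,2}$. The machine
is \emph{plain}, if all weights are $1$ and no instruction is final.

A \emph{run} from $t^0\in[0,1]^r\subseteq\FF^r$ is a sequence $a_0$,
$a_1$, \dots\ of instructions such that all the vectors
$t^{i+1}=f_{a_i}(t^i)$ belong to $[0,1]^r$. It must either be infinite,
without any final instruction, or end with its first final instruction. An
infinite run is \emph{divergent}, if
$\sum_i\mu_{a_0}\cdots\mu_{a_i}=\infty$, and \emph{positive}, if the first
coordinate $t^i_1$ is nonzero for all $i$.
\end{definition}

We put $\tau(x,y)=(x+1,y+2x+1)$. This affine map preserves the parabola
$y=x^2$. A \emph{stretch} is a map $\delta(x,y)=(x,\mu y)$, where
$\mu\in\set{\frac12,1,2}$. The next lemma will prevent distant steps of a
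run from interfering with each other.

\begin{lemma}[The Separation Lemma]\label{L:Sep}
From a positive integer $C$ one can compute an integer $N\geq2$ with the
following property. Let
\[
g=\tau^i\delta_1\tau^N\delta_2\cdots\tau^N\delta_k\tau^{N-i},
\]
where $0\leq i\leq N$, $k\geq1$, and $\delta_1$, \dots, $\delta_k$ are
stretches. Then, for every $p\in[-C,C]^2\subseteq\FF^2$, both $g(p)$ and
$g^{-1}(p)$ are above every line $y=ux+v$ with $|u|,|v|\leq C$.
\end{lemma}

\begin{proof}
The reflection $(x,y)\mapsto(-x,y)$ conjugates $\tau^{-1}$ to $\tau$ and
commutes with stretches. So it conjugates $g^{-1}$ to a product of the same
form as $g$, and we need only consider $g(p)$.

Represent the open half-plane $y+\beta x+\kappa>0$ by the pair
$(\beta,\kappa)$, and let maps act on pairs by inverse image. Then
$\tau^j$ sends $(\beta,\kappa)$ to $(\beta+2j,\kappa+j\beta+j^2)$, and a
stretch sends it to $(\beta/\mu,\kappa/\mu)$. The factors of $g$ act from
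left to right. Put $c=2C+1$ and
\[
\Omega=\setm{(\beta,\kappa)}{\beta\geq2c,\ \kappa\geq c\beta},\qquad
\Omega'=\setm{(\beta,\kappa)}{\beta\geq4c,\ \kappa\geq c\beta}.
\]
Every half-plane in $\Omega$ contains $[-C,C]^2$. So it suffices to show
that $g$ sends every pair in $[-C,C]^2$ into $\Omega$.

The map $\tau$ sends $\Omega$ into $\Omega$, the map $\tau^j$ sends
$\Omega$ into $\Omega'$ if $j\geq c$, and stretches send $\Omega'$ into
$\Omega$. For each integer $B>0$, we can compute $j(B)\geq0$ such that
$\tau^j$ sends $[-B,B]^2$ into $\Omega'$ for all $j\geq j(B)$. Choose $B$
so that $\tau^j\delta$ sends $[-C,C]^2$ into $[-B,B]^2$, for all
$0\leq j<j(C)$ and all stretches $\delta$. Put $N=j(C)+j(B)+c$.

If $i\geq j(C)$, then our pair is in $\Omega'$ after the first factor of
$g$. Otherwise, it is in $[-B,B]^2$ after the second factor, and in
$\Omega'$ after the third one, whose exponent is at least $N-i\geq j(B)$.
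In both cases it remains in $\Omega$ afterwards.
\end{proof}

\section{The construction}\label{S:Constr}

Throughout this section, $A$ is a machine with $r$ registers. We add an
\emph{idle} instruction $\iota$, which is not final, has weight $1$, and
carries the identity map. For each instruction $a$, put
\[
\gamma_a(x,y)=\tau(x,\mu_ay).
\]
For an object $o$, let $o^a$ be the object such that
$o^a(t)=\gamma_a(o(f_a(t)))$ for all $t$. The \emph{test points} of $a$ are
the points $(0,v)$ and $(0,1-v)$, where $v$ is a coordinate of $f_a$. Let
$T_a$ consist of the $o^a$ for $o\in S$, the test points of $a$, and the
line $\ell_0$ with equation $y=0$.

We apply Lemma~\ref{L:Branch} to $(T_a)_{a\in A}$, and to the one-term
family $(T_\iota)$. Let $O$ be the union of the two resulting sets of
objects. Let $C\geq1$ be an integer bounding, on $[0,1]^r$, the absolute
values of all their coordinates and coefficients. Let $N$ be given by
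Lemma~\ref{L:Sep}. Put $A_j=\set\iota$ for $0\leq j<N-1$, and $A_{N-1}=A$.
The index $j$ will always be read modulo $N$.

For each $j$, take a separate copy of the system of Lemma~\ref{L:Branch}
for $(T_a)_{a\in A_j}$, with variables $X^j_o$, $Y^{j,a}_o$, and so on. Let
$\Phi^j$ be the local system obtained by adding to it the inequalities
\begin{equation}\label{Eq:Test}
Y^{j,a}_p\leq Y^{j,a}_{\ell_0},\qquad\text{for }a\in A_j
\text{ and each test point }p\text{ of }a.
\end{equation}
Let $\Psi$ consist of $\Phi^0$, \dots, $\Phi^{N-1}$ and, for all $j$ and
all non-final $a\in A_j$, the inequalities
\begin{equation}\label{Eq:Link}
Y^{j,a}_{o^a}\leq X^{j+1}_o\quad(o\in S\text{ a point}),\qquad
X^{j+1}_o\leq Y^{j,a}_{o^a}\quad(o\in S\text{ a line}).
\end{equation}
A solution of $\Psi$ in $\UU(\FF)$ \emph{starts at $t$}, if $X^0_o$
respects $o$ at $t$ for all $o\in S$.

In this section and the next, we write every run with $N-1$ idle
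instructions inserted before each instruction, so that $a_i\in A_i$. This
does not affect its being finite, divergent, or positive. A \emph{time} of
the run is an integer $i$ for which $a_i$ is defined. We put
\[
g_i=\gamma_{a_0}\cdots\gamma_{a_{i-1}}\qquad\text{and}\qquad p_i=g_i(0,0).
\]
Each $g_i$ induces an automorphism of $\UU(\FF)$.

\begin{lemma}\label{L:Sound}
For every solution of $\Psi$ that starts at $t\in[0,1]^r$, there is a run
from $t$ such that $g_i^{-1}(X^i_o)$ respects $o$ at $t^i$, for all times
$i$ and all $o\in S$.
\end{lemma}

\begin{proof}
Suppose that non-final instructions $a_0$, \dots, $a_{i-1}$ have been
found, that $t^i\in[0,1]^r$, and that the assertion holds at $i$. The image
of our solution under $g_i^{-1}$ satisfies $\Phi^i$. By
Lemma~\ref{L:Branch}(i), there is $a=a_i\in A_i$ such that
$g_i^{-1}(Y^{i,a}_o)$ respects $o$ at $t^i$, for all $o\in T_a$. It follows
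from \eqref{Eq:Test} that $t^{i+1}=f_a(t^i)$ belongs to $[0,1]^r$. If $a$
is final, we stop. Otherwise, by \eqref{Eq:Link}, $g_i^{-1}(X^{i+1}_o)$
respects $o^a$ at $t^i$, for all $o\in S$. Applying $\gamma_a^{-1}$, we
obtain the assertion at $i+1$.
\end{proof}

For a given run, let $G_i$ be the finite set of all $g_i(o(t^i))$, where
$o$ is a point of $O$. Let $G$ be the union of the $G_i$ over all times
$i$, and let $E$ be the least element of $\UU(\FF)$ containing $G$. If
$i<i'$ are times congruent modulo $N$, then $g_i^{-1}g_{i'}$ has the form
considered in Lemma~\ref{L:Sep}. Therefore,
\begin{equation}\label{Eq:Far}
\begin{gathered}
G_{i'}\text{ is above the image under }g_i\text{ of the line }y=ux+v,\\
\text{whenever }i\neq i',\quad i\equiv i'\pmod N,\quad|u|,|v|\leq C.
\end{gathered}
\end{equation}

\begin{lemma}\label{L:Compl}
For every run from $t$, the system $\Psi$ has a solution that starts at $t$
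and has the following properties:
\begin{enumerate}
\item Every point variable is the least element of $\UU(\FF)$ containing
some subset of $G$. For a point $o\in S$, we have
$X^j_o=\bigvee_{i\equiv j}g_i(o[t^i])$.

\item Every line variable is the intersection of $E$ with a family of
closed upper half-planes. This family is finite if the run is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
For each time $i$, take the solution of Lemma~\ref{L:Branch}(ii) for $a_i$
and $t^i$. It satisfies \eqref{Eq:Test}, because $t^{i+1}\in[0,1]^r$. Its
image under $g_i$ is a solution of $\Phi^i$; denote by $X(i)$ the value it
gives to a variable $X$. For a variable $X$ of $\Phi^j$, put
\[
X=\bigvee_{i\equiv j}X(i)\quad\text{if $X$ is a point variable},\qquad
X=E\wedge\bigwedge_{i\equiv j}X(i)\quad\text{otherwise}.
\]
Inequalities of type (J) pass to joins, and those of type (M) pass to
meets. Let $X\leq Y$ be an inequality of type (I) in $\Phi^j$. Then
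$X(i')\leq E$ and $X(i')\leq Y(i)$, for all times $i$, $i'\equiv j$: for
$i=i'$ this is known, and for $i\neq i'$ it follows from \eqref{Eq:Far}.
Hence $X\leq Y$.

Finally, let $a\in A_j$ be non-final and let $o\in S$. The value
$Y^{j,a}_{o^a}(i)$ is neutral unless $a_i=a$. In the latter case $i+1$ is a
time, and
\[
Y^{j,a}_{o^a}(i)=g_i(o^a[t^i])=g_{i+1}(o[t^{i+1}])=X^{j+1}_o(i+1).
\]
This proves \eqref{Eq:Link}. The other assertions hold by construction.
\end{proof}

\begin{lemma}\label{L:Shape}
Put $D=C+2NC+N^2$. For every run, $E\subseteq[-D,\infty)^2$, and $p_i$ has
the form $(i,y_i)$ with $y_i\in\QQ$. If $\FF=\RR$ and the run is infinite,
then the following statements hold:
\begin{enumerate}
\item If the run is not divergent, then $y_i/i$ has a finite limit.
\item If the run is divergent, then $x\to\infty$ and $y/x\to\infty$,
uniformly for $(x,y)\in G_i$, as $i\to\infty$.
\end{enumerate}
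\end{lemma}

\begin{proof}
By induction, $g_i(x,y)=(x+i,\nu_iy+\sigma_ix+y_i)$, where $\nu_0=1$,
$\sigma_0=y_0=0$, and
\[
\nu_{i+1}=\mu_{a_i}\nu_i,\qquad\sigma_{i+1}=\sigma_i+2\nu_i,\qquad
y_{i+1}=y_i+\sigma_i+\nu_i.
\]
In particular, the abscissas in $G_i$ lie in $[i-C,i+C]$. For $i<N$ we have
$g_i=\tau^i$, so the ordinates in $G_i$ are at least $-C-2NC$. For
$i'\geq N$, it follows from \eqref{Eq:Far} that $G_{i'}$ is above the line
$\tau^i(\ell_0)$, with equation $y=2ix-i^2$, for some $i<N$. This gives the
bound $-D$.

The sequence $(\sigma_i)$ is increasing, and it is unbounded exactly when
the run is divergent. Since $\sigma_i\leq y_{i+1}-y_i\leq\sigma_{i+1}$, we
obtain (i). For fixed $k$, every $G_{i'}$ with $i'\geq k+N$ is above one of
the $N$ lines $g_i(\ell_0)$ with $k\leq i<k+N$. Their slopes are at least
$\sigma_k$, which gives (ii).
\end{proof}

For a plain machine, we let $\Psi^+$ consist of $\Psi$ and of the following
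inequalities, in $N$ new variables $Z^j$:
\begin{equation}\label{Eq:Pos}
X^j_{(-1,-1)}\leq Z^j,\qquad X^j_{(0,t_1)}\leq Z^j,\qquad
Z^{j+1}\wedge X^{j+1}_{(0,0)}\leq Z^j.
\end{equation}
Observe that the three formal points used here belong to $S$.

\begin{lemma}\label{L:Pos}
A plain machine has a positive run from $t$ if and only if $\Psi^+$ has a
solution that starts at $t$ and satisfies $(0,0)\notin Z^0$. In that case,
the solution can be chosen with all values contained in $[-D,\infty)^2$.
\end{lemma}

\begin{proof}
Here $g_i=\tau^i$ and $p_i=(i,i^2)$. Given such a solution, take the run of
Lemma~\ref{L:Sound}; it is infinite. We show by induction that
$p_i\notin Z^i$. The point $p_i$ is the midpoint of $g_i(-1,-1)$, which
belongs to $Z^i$, and $g_i(1,1)=p_{i+1}$. Thus $p_i\notin Z^i$ implies that
$p_{i+1}\notin Z^i$. Since $p_{i+1}\in X^{i+1}_{(0,0)}$, the last
inequality of \eqref{Eq:Pos} gives $p_{i+1}\notin Z^{i+1}$. Now
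$g_i(0,t^i_1)\in Z^i$, whence $t^i_1\neq0$ for all $i$.

Conversely, given a positive run, extend the solution of
Lemma~\ref{L:Compl} by
\[
Z^j=E\wedge\bigwedge_{i\equiv j}g_i(Z),\qquad\text{where }
Z=\setm{(x,y)}{y>x\text{ or }y=x<0}\in\UU(\FF).
\]
The first two inequalities of \eqref{Eq:Pos} follow from \eqref{Eq:Far} and
from $(-1,-1),(0,t^i_1)\in Z$. For the third one, let $i\equiv j$. The
boundary of $g_i(Z)$ is the line through $p_i$ and $p_{i+1}$, and every
other $p_k$ is above this line. By Lemma~\ref{L:Compl}(i), and since
$N\geq2$, every point of $X^{j+1}_{(0,0)}$ other than $p_{i+1}$ belongs to
$g_i(Z)$. As $p_{i+1}\notin Z^{j+1}$, the inequality follows.
\end{proof}

\section{The representation theorem}\label{S:Rep}

For a frame $e$ and $t\in[0,1]^r$, we write $L\models\varphi[e,t]$ to mean
that the formula $\varphi$ holds in $L$ at the tuple
$(e,\pi_e(t_1,0),\dots,\pi_e(t_r,0))$.

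\begin{theorem}\label{T:Rep}
From a machine $A$ one can compute an existential formula $\varphi_A$, and
also, if $A$ is plain, an existential formula $\varphi^+_A$, with the
following properties. Let $\FF$ be Archimedean, let $e$ be a frame in
$\FF^n$, and let $t\in[0,1]^r$. Then:
\begin{enumerate}
\item $\Co(\FF^n)\models\varphi_A[e,t]$ if and only if $A$ has a run from
$t$.
\item $\PP(\FF^n)\models\varphi_A[e,t]$ if and only if $A$ has a finite run
from $t$.
\item For $\FF=\RR$, we have $\KK(\RR^n)\models\varphi_A[e,t]$ if and only
if $A$ has a finite or divergent run from $t$.
\item $\Co(\FF^n)\models\varphi^+_A[e,t]$ if and only if $A$ has a positive
run from $t$.
\end{enumerate}
The ``if'' parts of \textup{(i)}, \textup{(ii)}, and \textup{(iv)} hold
over every totally ordered field.
\end{theorem}

\begin{proof}
Put $Q=[-D,\infty)^2$ and $\theta(x,y)=\pi_e(x+D,y+D)$. The map $\theta$
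sends segments onto segments, and upward vertical rays onto half-open
segments ending at $e_2$. Hence $X\mapsto\widehat X=\theta(X)\cup\set{e_2}$
is an order-isomorphism from $\setm{X\in\UU(\FF)}{X\subseteq Q}$ onto the
set of all $Y\in\Co(\FF^n)$ such that
\begin{equation}\label{Eq:Hat}
Y\leq e_0\vee e_1\vee e_2\qquad\text{and}\qquad Y\wedge(e_1\vee e_2)=e_2.
\end{equation}
The latter set is a sublattice of $\Co(\FF^n)$, because $[e_1,e_2]$ is a
face of $\Delta$.

The formula $\varphi_A$ states that its arguments have the form
$(e,\pi_e(t_1,0),\dots,\pi_e(t_r,0))$, and that there are elements
$\widehat X$, one for each variable $X$ of $\Psi$, that satisfy
\eqref{Eq:Hat}, the system $\Psi$, and the conditions
\begin{align*}
\theta(c,v(t))&\leq\widehat{X^0_o},&&\text{for each point }o=(c,v)
\text{ of }S,\\
\widehat{X^0_o}&\leq\theta(-D,v(t))\vee e_1\vee e_2,&&
\text{for each line $o$ of $S$, with equation }y=v.
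\end{align*}
All lines of $S$ are horizontal, so these conditions say precisely that the
solution starts at $t$. The formula $\varphi^+_A$ is obtained in the same
way from $\Psi^+$, with the additional condition
$\theta(0,0)\nleq\widehat{Z^0}$. All the points mentioned are introduced by
means of Lemma~\ref{L:Staudt}, so both formulas are existential. In view of
Definition~\ref{D:Express}, the assertions (i) and (iv), together with
their ``if'' parts over any $\FF$, follow from
Lemmas~\ref{L:Sound}--\ref{L:Pos}.

Consider the solution of Lemma~\ref{L:Compl}. For a point variable $X$, the
set $\widehat X$ is the convex hull of $e_2$ and of a subset of
$\theta(G)$, and the same is true of $\widehat E$. For a line variable $X$,
the set $\widehat X$ is the intersection of $\widehat E$ with closed
half-planes of the plane of $\Delta$. If the run is finite, then all these
sets are polytopes. If $\FF=\RR$ and the run is divergent, then the finite
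sets $\theta(G_i)$ converge to $e_2$, by Lemma~\ref{L:Shape}(ii). Every
subset of $\theta(G)\cup\set{e_2}$ that contains $e_2$ is then compact, and
so is its convex hull. This proves the ``if'' parts of (ii) and (iii).

Conversely, suppose that $\varphi_A[e,t]$ holds in $\PP(\FF^n)$ or in
$\KK(\RR^n)$, and that the run given by Lemma~\ref{L:Sound} is infinite.
Then $X=X^0_{(0,0)}$ contains $p_i=(i,y_i)$, for every multiple $i$ of $N$.
If $\widehat X$ were a polytope, then, by \eqref{Eq:Hat}, it would be the
convex hull of $e_2$ and of a finite subset of $\theta(Q)$, and the
abscissas in $X$ would be bounded. This proves (ii). If the run is not
divergent, then, by Lemma~\ref{L:Shape}(i), the points $\theta(p_i)$
converge to a point of $[e_1,e_2]$ other than $e_2$. By \eqref{Eq:Hat},
$\widehat X$ is then not closed. This proves (iii).
\end{proof}

\section{Diophantine sets and quasi-identities}\label{S:Compl}

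We recall how counter programs are simulated by piecewise affine maps; this
is classical, see M. Minsky \cite{Mins} and P. Koiran, M. Cosnard, and
M. Garzon \cite{KCG}. Let $v\in V$ be at most $1$ on $[0,1]^r$. An
instruction can be made conditional on $v(t)\geq0$ by letting it write
$v(t)$ into a scratch register, because a run must stay in the cube. The
states of the program are coded by distinct rational values of one
register, and each state is tested by two such conditions. A counter with
value $k$ is a register with value $2^{-k}$. It is incremented by halving
and decremented by doubling, the latter being impossible if $k=0$. The test
for $k=0$ is the condition that the register be at least $1$. Thus every
counter program, possibly nondeterministic, is a machine, and every
recursive predicate can be evaluated by such a program.

In the next lemma we allow $m=0$, in which case $B$ is just a $\Sigma^1_1$
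sentence.

\begin{lemma}\label{L:Analytic}
From an index of a $\Sigma^1_1$ set $B\subseteq[0,1]^m$ one can compute a
machine without final instructions, and a rational vector $c$, such that
the following are equivalent for every $x\in[0,1]^m$:
\begin{enumerate}
\item $x\in B$;
\item there is a positive run from $(z,x,c)$, for some real $z\in[0,1]$;
\item there is a divergent run from $(z,x,c)$, for some real $z\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Kleene's normal form, and we code sequences of natural numbers by
binary sequences with infinitely many digits $1$. This gives a recursive
predicate $R$ with the following property. For any binary expansions
$\xi_1$, \dots, $\xi_m$ of $x_1$, \dots, $x_m$, we have $x\in B$ if and
only if some binary sequence $\zeta$, with infinitely many digits $1$,
satisfies
\begin{equation}\label{Eq:Kleene}
R(\zeta{\restriction}k,\xi_1{\restriction}k,\dots,\xi_m{\restriction}k)
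\qquad\text{for all }k\geq1.
\end{equation}

The machine works in rounds. In each round, it first chooses a digit
$d\in\set{0,1}$ for each of the first $m+1$ registers, replaces the content
$y$ of that register by $2y-d$, and records $d$ in its counters. If the
digit chosen for the first register is $1$, it performs a \emph{reset},
described below. Then it evaluates $R$ on the digits recorded so far. If
$R$ fails, no instruction applies any more.

The first $m+1$ registers stay in $[0,1]$ forever exactly when the chosen
digits form binary expansions $\zeta$, $\xi_1$, \dots, $\xi_m$ of $z$,
$x_1$, \dots, $x_m$. The first register then holds the successive tails of
$\zeta$, and it never vanishes exactly when $\zeta$ has infinitely many
digits~$1$.

One more register $\nu$, with initial value $1$, holds the product of the
weights used so far. A reset is a state with two instructions. One of them
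doubles $\nu$, has weight $2$, and keeps the state. The other one requires
that $\nu=1$, has weight $1$, and leaves the state. All remaining
instructions halve $\nu$ and have weight $\frac12$. So every reset ends,
with $\nu=1$, and an infinite run is divergent exactly when it contains
infinitely many resets.

Hence infinite runs correspond to tuples of expansions satisfying
\eqref{Eq:Kleene}. Such a run is positive if and only if it is divergent,
if and only if $\zeta$ has infinitely many digits~$1$.
\end{proof}

\begin{definition}\label{D:Dioph}
Let $L$ be a rich sublattice of $\Co(\RR^n)$. A set $B\subseteq[0,1]^m$ is
\emph{Diophantine over $L$}, if there is an existential formula $\psi$ such
that $B=\setm{x\in[0,1]^m}{L\models\psi[e,x]}$ for every frame $e$.
\end{definition}

\begin{theorem}\label{T:Dioph}
Let $L$ be either $\Co(\RR^n)$ or $\KK(\RR^n)$. A subset of $[0,1]^m$ is
Diophantine over $L$ if and only if it is $\Sigma^1_1$. Both translations,
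between formulas and indices, are effective.
\end{theorem}

\begin{proof}
Let $B$ be $\Sigma^1_1$, and let $A$ and $c$ be given by
Lemma~\ref{L:Analytic}. By Lemma~\ref{L:Staudt}, the statement
``$\varphi_A[e,(z,x,c)]$ for some $z\in[0,1]$'' is existential. By
Theorem~\ref{T:Rep}(iii), it defines $B$ in $\KK(\RR^n)$. For $\Co(\RR^n)$,
we change all weights to $1$, which does not affect positive runs, and we
use $\varphi^+_A$ and Theorem~\ref{T:Rep}(iv).

For the converse, fix a rational frame. It suffices to show that the
solvability of a finite system of conditions $s\leq s'$ and $s\nleq s'$,
with points as parameters, is a $\Sigma^1_1$ property of the system and the
parameters.

We claim that the system is solvable in $\Co(\RR^n)$ if and only if there
are tuples of polytopes $\vec y_0\leq\vec y_1\leq\cdots$ such that
\begin{itemize}
\item[---] $s(\vec y_i)\leq s'(\vec y_{i+1})$, for all $i$ and each
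condition $s\leq s'$;
\item[---] for each condition $s\nleq s'$, some point of $s(\vec y_0)$
belongs to no $s'(\vec y_i)$.
\end{itemize}
The union of such a sequence is a solution. Conversely, by \eqref{Eq:Cont}
and since each $s(\vec y_i)$ is a polytope, such a sequence can be chosen
inductively below any solution. The sequence and the points are coded by a
sequence of real numbers. By Tarski's quantifier elimination, the two
requirements are arithmetical in this code.

For $\KK(\RR^n)$, we add variables so that all conditions take one of the
forms $x\leq y$, $x\nleq y$, $z=x\vee y$, $x\wedge y\leq z$. We code a
compact convex set by a flag for emptiness and a bounded sequence that is
dense in it. Being such a code is arithmetical, and so are the first three
conditions. By compactness, $x\wedge y\leq z$ holds if and only if for
every rational $\varepsilon>0$ there is a rational $\delta>0$ such that
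each term of the code of $x$ that is within $\delta$ of a term of the code
of $y$ is within $\varepsilon$ of a term of the code of $z$. This is
arithmetical as well.
\end{proof}

We have reached our main result.

\begin{theorem}\label{T:Complexity}
Let $n\geq2$.
\begin{enumerate}
\item The set of all quasi-identities of $\Co(\RR^n)$ is
$\Pi^1_1$-complete, and so is the set of all quasi-identities of
$\KK(\RR^n)$.
\item The set of all quasi-identities of $\PP(\RR^n)$ is
$\Pi^0_1$-complete.
\item If a sublattice $L$ of $\Co(\RR^n)$ contains all polytopes with
rational vertices, then the set of all quasi-identities of $L$ is
undecidable.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The proof of Theorem~\ref{T:Dioph} shows that the existential theory of
either lattice is $\Sigma^1_1$. The case $m=0$ of that theorem, with the
frame quantified existentially, shows that it is $\Sigma^1_1$-hard. Now
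apply Lemma~\ref{L:Quasi}.

For (ii) and (iii), fix a deterministic counter program such that the set
of accepted inputs is $\Sigma^0_1$-complete and is recursively inseparable
from the set of rejected inputs. Turn it into a machine $A$, where
acceptance is a final instruction and no instruction applies after
rejection. Let $c_k$ be the rational vector that codes the initial
configuration on input $k$. Let $\psi_k$ be the existential sentence
stating that $\varphi_A[e,c_k]$ holds for some frame $e$.

(ii) By Theorem~\ref{T:Rep}(ii), $\PP(\RR^n)$ satisfies $\psi_k^*$ exactly
when $k$ is not accepted. On the other hand, by Tarski's theorem, it is
decidable whether a quasi-identity holds for all polytopes with at most a
given number of vertices. So the set in question is $\Pi^0_1$.

(iii) If $k$ is accepted, then $\psi_k^*$ fails in $\PP(\QQ^n)$, which
embeds into $L$ by Lemma~\ref{L:Ext}. If $k$ is rejected, then there is no
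run from $c_k$. So, by Theorem~\ref{T:Rep}(i), $\psi_k^*$ holds in
$\Co(\RR^n)$, and thus in $L$.
\end{proof}

The consequences of a recursively enumerable set of axioms form a
recursively enumerable set, and those of a $\Sigma^1_1$ set of axioms form
a $\Sigma^1_1$ set. This yields the following.

\begin{corollary}\label{C:NoAx}
The quasivariety generated by $\PP(\RR^n)$ has no recursively enumerable
set of axioms. Those generated by $\Co(\RR^n)$ and by $\KK(\RR^n)$ do not
even have a $\Sigma^1_1$ set of axioms.
\end{corollary}

\section{Changing the scalars}\label{S:Scalars}

\begin{theorem}\label{T:Scalars}
For every $n\geq2$, there are quasi-identities $\alpha_n$ and $\rho_n$ such
that, for every totally ordered division ring $\DD$:
\begin{enumerate}
\item $\Co(\DD^n)$ satisfies $\alpha_n$ if and only if $\DD$ is
Archimedean;
\item $\Co(\DD^n)$ satisfies $\rho_n$ if and only if $\DD=\QQ$.
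\end{enumerate}
In particular, $\Co(\DD^n)$ and $\Co(\QQ^n)$ have the same universal theory
only if $\DD=\QQ$.
\end{theorem}

\begin{proof}
(i) Let $A$ be the plain machine with one register and the single
instruction $t\mapsto2t$. It has a positive run from $t$ exactly when $t$
is a positive infinitesimal. Let $\psi$ state that $\varphi^+_A[e,t]$ holds
for some $e$ and $t$, and put $\alpha_n=\psi^*$. If $\DD$ is Archimedean,
then it is a field, by H\"older's theorem, and $\alpha_n$ holds by
Theorem~\ref{T:Rep}(iv). Otherwise, let $t\in\DD$ be a positive
infinitesimal, and let $\FF$ be the field $\QQ(t)$. By the last assertion
of Theorem~\ref{T:Rep}, $\alpha_n$ fails in $\Co(\FF^n)$. By
Lemma~\ref{L:Ext}, it fails in $\Co(\DD^n)$.

(ii) Let $A$ be the plain machine with the two instructions
\[
(t_1,t_2)\mapsto(t_1-t_2,t_2)\qquad\text{and}\qquad
(t_1,t_2)\mapsto(t_2-t_1,t_1)
\]
of Euclid's algorithm. Let $\psi$ state that $\varphi^+_A[e,(z,1)]$ holds
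for some $e$ and $z$, and put $\rho_n=\psi^*$. Along a positive run from
$(z,1)$, both registers stay positive and their sum decreases strictly.
This is impossible if $z$ is rational, since all values then have a common
denominator. So $\Co(\QQ^n)$ satisfies $\rho_n$.

If $\DD\neq\QQ$, pick $z\in\DD\setminus\QQ$ with $0<z<1$, and put
$\FF=\QQ(z)$. If $t_1$, $t_2\in(0,1]$ and $t_1/t_2\notin\QQ$, then one of
the two instructions leads to a pair with the same properties. So there is
a positive run from $(z,1)$. As in (i), $\rho_n$ fails in $\Co(\FF^n)$, and
thus in $\Co(\DD^n)$.
\end{proof}

\begin{corollary}\label{C:NotVar}
Let $L$ be a rich sublattice of $\Co(\RR^n)$. Neither the class of all
lattices embeddable into a power of $L$, nor the quasivariety generated by
$L$, is closed under homomorphic images.
\end{corollary}

\begin{proof}
Let $\FF$ be a non-Archimedean real closed field. The validity of an
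identity for all polytopes with at most $k$ vertices is a first-order
property of the ordered field. So, by Tarski's theorem, every identity of
$L$ holds in $\PP(\FF^n)$, and thus, by \eqref{Eq:Cont}, in $\Co(\FF^n)$.
Hence $\Co(\FF^n)$ is a homomorphic image of a sublattice of a power of
$L$. However, it fails the quasi-identity $\alpha_n$, which holds in $L$.
\end{proof}

\section{Open problems}\label{S:Pbs}

Our systems prescribe only some of the joins and meets of their unknowns,
and we have no control over the sublattices that the solutions generate.

\begin{problem}
Is it decidable whether a finite lattice embeds into $\Co(\RR^2)$?
\end{problem}

The passage from solutions to runs uses the Archimedean property only
through Lemma~\ref{L:Line}. This suggests a negative answer to the next
question.

\begin{problem}
Is it decidable whether a quasi-identity holds in $\Co(\FF^2)$ for
\emph{all} totally ordered fields $\FF$?
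\end{problem}

By the proof of Theorem~\ref{T:Complexity}(iii), the quasi-identities of
$\Co(\QQ^2)$ are undecidable. However, the number $z$ of
Lemma~\ref{L:Analytic} is irrational in general.

\begin{problem}
Do the quasi-identities of $\Co(\QQ^2)$ form a $\Pi^1_1$-complete set?
\end{problem}

\end{document}
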